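\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\ep}{\epsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\cqfd}{\hfill$\Box$\medskip}

\begin{document}

\title{\textbf{The best possible accuracy of kernel density estimators with general bandwidth sequences}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the kernel estimator of a smooth density on $\R^d$ with a nonnegative, radially decreasing kernel. We determine how small its error can be made when the bandwidth depends in an arbitrary way on the data and on the location. In weighted sup-norms the smallest error has order $(\log n/n)^{2/(d+4)}$, and we find the exact almost sure constant. In $L_p$ the classical barrier for nonnegative kernels fails: the expected $p$-th power of the smallest error is $n^{-(2p+4\theta)/(d+4)+o(1)}$, where $\theta\in(0,1/2]$ is the persistence exponent of a Gaussian process associated with the kernel. For the Gaussian kernel in the plane, the best mean integrated squared error is therefore $n^{-19/24+o(1)}$ rather than $n^{-2/3}$. A single data-driven bandwidth is asymptotically as good as the best of all bandwidths in weighted sup-norms, and attains the optimal $L_p$ exponents over H\"older classes.
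\end{abstract}

\noindent\textbf{Keywords:} kernel density estimator, local bandwidth, weighted sup-norm, saturation, persistence exponent, empirical process.\smallskip\\
\noindent\textbf{AMS Subject Classifications:} 62G07, 60F15, 60G15.

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent observations from a density $f$ on $\R^d$. Given a kernel $K$ and a bandwidth $h>0$, we estimate $f$ by
$$f_{n,h}(t)=\frac1{nh}\sum_{i=1}^nK\left(\frac{X_i-t}{h^{1/d}}\right),\quad t\in\R^d.$$
We write $f_h=\E f_{n,h}$ and put $f_{n,\infty}=0$. A \emph{general bandwidth} is any measurable function $H=H_n(X_1,\ldots,X_n;t)$ with values in $(0,\infty]$. The resulting estimator $f_{n,H}$ is often called a balloon estimator.

The stochastic term $f_{n,h}-f_h$ is well understood. For deterministic bandwidth sequences its sup-norm has exact order $\sqrt{|\log h|/nh}$, see Stute \cite{St} and Gin\'e and Guillou \cite{GG}. Gin\'e, Koltchinskii and Zinn \cite{GKZ} extended this to weighted sup-norms. Einmahl and Mason \cite{EM} and, in the weighted case, Dony and Einmahl \cite{DE} proved bounds that hold uniformly in $h\in[a_n,b_n]$, and so apply to all general bandwidths with values in that range. These results show that little is lost by letting the bandwidth depend on the data and the location. They do not say how much can be \emph{gained}, although this is the reason for using such bandwidths.

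What is known about the gain concerns mostly deterministic bandwidths and estimates of them. For $K\ge0$ and constant $h$, the bias limits the $L_p$ error to the order $n^{-2/(d+4)}$, however smooth $f$ may be; see Devroye and Penrod \cite{DP} for a universal bound of this kind on the line. A deterministic function $h(t)$ improves the constant but not the order (Terrell and Scott \cite{TS}), and a consistent estimate of the best $h(t)$ performs like $h(t)$ itself (Krieger and Pickands \cite{KP}). Where $f$ is convex there can be a bandwidth with zero bias (Hazelton \cite{Ha}, Sain and Scott \cite{SS}), but there is none near a nondegenerate global maximum of $f$. Devroye and Lugosi \cite{DL} proved that on the line no data-driven rule stays within a constant factor of the best deterministic $h(t)$ in $L_1$ for all densities. (Estimators whose bandwidth varies with $X_i$ rather than $t$, as in Abramson \cite{Ab}, form a different class, which we do not consider.)

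In this paper we find the accuracy of the best of \emph{all} general bandwidths. The object to study is the ideal error
$$D_n(t):=\inf_{0<h\le\infty}|f_{n,h}(t)-f(t)|.$$
Every general bandwidth, even one that uses knowledge of $f$, has an error of at least $D_n(t)$ at every $t$. We determine the size of $D_n$, and we construct a data-driven bandwidth that competes with it.

\paragraph{Assumptions on the kernel.} Let $V(x)$ be the volume of the Euclidean ball of radius $|x|$, and let $B(t,v)=\{x:V(x-t)<v\}$ be the open ball with center $t$ and \emph{volume} $v$. We assume that $K$ is a probability density such that
$$K(x)=k(V(x)),\textrm{ where $k$ is bounded, nonincreasing and right continuous,}\leqno(K.i)$$
$$\textstyle\int|x|^qK(x)\,dx<\infty\quad\textrm{for all }q>0.\leqno(K.ii)$$
This covers the uniform, Epanechnikov and Gaussian kernels.

\paragraph{Assumptions on the density.} We assume that
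$$f\in C^2(\R^d),\textrm{ and $f$ and its Hessian $\nabla^2f$ vanish at infinity.}\leqno(D)$$
Let $\omega(t)=\sup_{B(t,1)}\|\nabla^2f\|$, let $\Delta$ be the Laplacian, and put
$$S:=\{t:\ \Delta f(t)<0\textrm{ and }f_h(t)<f(t)\textrm{ for all }h>0\}.$$
This set is open and never empty (Lemma \ref{lS}). For $s>2$ and $j=\lceil s\rceil-1$, let $\hc(s,R)$ be the class of densities whose partial derivatives of orders $0,\ldots,j$ are bounded by $R$, those of order $j$ being H\"older continuous with exponent $s-j$ and constant $R$. Such densities satisfy $(D)$. Let $\fc(s,R)$ be the subclass on which $f(t)\le R(1+|t|)^{-d(d+4)/2}$.

\paragraph{Assumptions on the weight function.}
$$\psi:\R^d\to(0,\infty)\textrm{ is continuous,}\leqno(W.i)$$
$$\psi^2(t)\{f(t)+\omega(t)\}\to0\quad\textrm{as }|t|\to\infty.\leqno(W.ii)$$
The weight $\psi\equiv1$ always qualifies. So does $\psi=f^{-\beta}$, $0<\beta<1/2$, if $f$ is a finite normal mixture or a Student density.\medskip

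Throughout we write
$$\gamma=\frac d{d+4},\qquad\ell_n=\frac{\log n}n,\qquad h_n=\ell_n^{\gamma},\qquad r_n=\ell_n^{2/(d+4)}=h_n^{2/d}=\sqrt{\ell_n/h_n}.$$
Let $\lc$ be the convex hull of the rescaled kernels $K_u(x)=u^{-1}K(x/u^{1/d})$, $u>0$. Put $m_L=(2d)^{-1}\int|x|^2L(x)\,dx$ and
$$c_K:=\inf_{L\in\lc}\left(m_L+\sqrt{2\gamma}\,\|L\|_2\right).$$
This constant is positive, since a density with a small second moment has a large $L_2$ norm.

\begin{theo}\label{t1}
Under the above assumptions we have with probability one
$$\lim_{n\to\infty}\frac{\|\psi D_n\|_\infty}{r_n}=c_K\sup_{t\in S}\psi(t)f(t)^{2/(d+4)}|\Delta f(t)|^{d/(d+4)},$$
and the limit is positive and finite.
\end{theo}

\paragraph{Remark.} In the sup-norm, then, no general bandwidth improves the classical rate for any density satisfying $(D)$. The constant is the one obtained by balancing bias and stochastic term on $S$ for the best \emph{scale mixture} of $K$. For example, the Epanechnikov kernel is a scale mixture of uniform kernels, and it minimizes $\|L\|_2$ among densities with given $m_L$. So the uniform kernel has the same, smallest possible, constant $c_K$ as the Epanechnikov kernel. No separate tail condition on $\psi(X_1)$, such as those in \cite{GKZ,DE}, is required.\medskip

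The answer in $L_p$ is different. Let $W$ be a Brownian motion and set
$$Z(z):=z^{-1/2}\int_0^\infty k(y/z)\,dW(y),\quad z>0.$$
The \emph{persistence exponent} $\theta=\theta(K)$ is defined by
$$\PP\{Z(z)\le0\textrm{ for }1\le z\le T\}=T^{-\theta+o(1)},\quad T\to\infty.$$
It exists and satisfies $0<\theta\le1/2$ (Lemma \ref{lP}). For $1\le p<\infty$ let
$$\chi_p:=\frac{2p+4\theta}{d+4}.$$

\begin{theo}\label{t2}
Assume $(K.i)$, $(K.ii)$, $(D)$ and $(W.i)$. Then
$$\E\|\psi D_n\|_p^p\ge n^{-\chi_p+o(1)}.$$
If in addition $f\in\hc(s,R)$ for some $s>2$ and $R<\infty$, and
\begin{equation}\label{int}
\int_{\{f>0\}}\psi^pf^{\,p-(1+d/s)\chi_p}<\infty,
\end{equation}
then $\E\|\psi D_n\|_p^p=n^{-\chi_p+o(1)}$.
\end{theo}

\paragraph{Remark.} Since $\chi_p\le4p/5$, condition (\ref{int}) holds for $\psi\equiv1$, large $s$ and every density in the Schwartz class. The exponent $\theta$ is unchanged by rescaling $K$, and it is known in three cases; see \cite{AS} for a survey. If $k=I_{[0,1)}$, then $Z$ is a normalized Brownian motion and $\theta=1/2$. If $k(y)=2(1-y)^+$, it is a normalized integrated Brownian motion and $\theta=1/4$ (Sinai \cite{Si}). If $k(y)=e^{-y}$, then $Z(e^x)$ has correlation function $1/\cosh(x/2)$. This is the process that governs the real zeros of random polynomials \cite{DPSZ}, and $\theta=3/16$ (Poplavskyi and Schehr \cite{PS}, FitzGerald, Tribe and Zaboronski \cite{FTZ}). We obtain the following exponents $\chi_2$ for the mean integrated squared error.
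\begin{center}
\begin{tabular}{c|c|ccc}
 & deterministic $h(t)$ & $\theta=3/16$ & $\theta=1/4$ & $\theta=1/2$\\ \hline
$d=1$ & & Laplace & triangular & uniform\\
 & $4/5$ & $19/20$ & $1$ & $6/5$\\ \hline
$d=2$ & & Gaussian & Epanechnikov & uniform\\
 & $2/3$ & $19/24$ & $5/6$ & $1$
\end{tabular}
\end{center}
The gain arises because the noise can cancel the bias. A positive error at $t$ is unavoidable only if $f_{n,h}(t)<f(t)$ for every $h$. This requires the noise to keep one sign, essentially, as $nh$ runs from $1$ to $n^{4/(d+4)}$.\medskip

Our third theorem shows to what extent the ideal error can be reached without knowing $f$.

\begin{theo}\label{t3}
Assume $(K.i)$ and $(K.ii)$, and fix an integer $m\ge3$. There is a general bandwidth $\hat H$, whose definition involves only $K$ and $m$, such that $\hat f_n=f_{n,\hat H}$ has the following properties.
\begin{itemize}
\item[(a)] For all $f$ and $\psi$ satisfying $(D)$, $(W.i)$ and $(W.ii)$,
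$$\|\psi(\hat f_n-f)\|_\infty\big/\|\psi D_n\|_\infty\longrightarrow1\quad\textrm{a.s.}$$
\item[(b)] Let $2<s\le m$ and $1\le p\le m$, and let $R$ be large enough. Then both
$$\inf_H\sup_{f\in\fc(s,R)}\E\|f_{n,H}-f\|_p^p\qquad\textrm{and}\qquad\sup_{f\in\fc(s,R)}\E\|\hat f_n-f\|_p^p$$
are equal to $n^{-\min\{sp/(2s+d),\,\chi_p\}+o(1)}$. The infimum is over all general bandwidths.
\item[(c)] If moreover $sp/(2s+d)>\chi_p$, then $\E\|\hat f_n-f\|_p^p\big/\E\|D_n\|_p^p\to1$ for every $f\in\fc(s,R)$.
\end{itemize}
\end{theo}

\paragraph{Remark.} The minimax exponent over all estimators is $sp/(2s+d)$. General bandwidths thus attain it at every smoothness $s>2$ if and only if $dp\le8\theta$. Otherwise they attain it exactly for $s\le d(2p+4\theta)/(dp-8\theta)$. For $d=p=2$ this threshold is $19/5$ for the Gaussian kernel and $5$ for the Epanechnikov kernel, and the uniform kernel has no threshold. Parts (a) and (c) are positive counterparts, for fixed smooth densities and a stronger oracle, of the impossibility theorem in \cite{DL}.

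The bandwidth $\hat H$ matches $f_{n,h}(t)$ to a higher order pilot estimate. It is a pointwise relative of Devroye's double kernel method \cite{De}. We use it to show that the lower bounds are sharp, and do not claim that $\hat f_n$ improves on its pilot. We do not identify the factors $n^{o(1)}$ in the $L_p$ results.\medskip

Finally, we show that a polynomial gain is already present in bandwidth ranges of the kind considered in \cite{DE}, and that monotonicity cannot be dropped from $(K.i)$.

\begin{prop}\label{p1}
(a) Assume $(K.i)$, $(K.ii)$ and $(D)$, and let $K$ be continuous. If $f(t)>0$, $\Delta f(t)\ne0$ and $0<\alpha'<\gamma<\alpha<1$, then
$$\E\inf_{n^{-\alpha}\le h\le n^{-\alpha'}}|f_{n,h}(t)-f(t)|^p=n^{-2p/(d+4)-\theta(\alpha-\gamma)+o(1)}.$$
(b) There is a nonnegative, radial, Lipschitz kernel with compact support such that, for every $f$ satisfying $(D)$ and every compact $I\subset\{f>0\}$, almost surely $D_n\equiv0$ on $I$ for all large $n$.
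\end{prop}

The three theorems are proved in Sections 2, 3 and 4, and the proposition in Section 5. We begin by expressing $D_n$ through a maximal function of the empirical measure. The main work for Theorem \ref{t1} is to find a point around which the sample is too thin at all scales at once. For this we combine convex duality, a change of measure and a second moment argument. Theorem \ref{t2} rests on strong approximation at the intermediate scales, a ballot theorem at the smallest ones, and a correlation inequality that joins the two.

\section{Proof of Theorem 1.1}

The letters $c$ and $C$ denote positive constants that do not depend on $n$, $t$ or $h$ and may change from line to line. Let $\mu$ be the law of $X_1$, let $\mu_n$ be the empirical measure, and put $\bar f_v(t)=\mu(B(t,v))/v$. By $(K.i)$ we have $k(y)=\nu((y,\infty))$ for a finite measure $\nu$ on $(0,\infty)$ with $\int u\,\nu(du)=1$. By $(K.ii)$ all moments of $\nu$ are finite. We have
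\begin{equation}\label{mix}
f_{n,h}(t)=\frac1h\int\mu_n(B(t,hu))\,\nu(du),\qquad f_h(t)=\int\bar f_{hu}(t)\,u\,\nu(du).
\end{equation}
As $\nabla^2f$ is bounded and uniformly continuous, Taylor's formula gives
\begin{equation}\label{tay}
f_h(t)-f(t)=h^{2/d}\{m_K\Delta f(t)+o(1)\}\quad\textrm{as $h\to0$, uniformly in $t$.}
\end{equation}

The open balls and the differences of two open balls form a VC class $\mathcal C$. The Vapnik--Chervonenkis inequality for relative deviations (see \cite[Theorem 5.1]{BBL}) states that
$$\PP\left\{\mu(B)-\mu_j(B)>x\sqrt{\mu(B)}\textrm{ for some }B\in\mathcal C\right\}\le Cj^Ce^{-jx^2/4},$$
and that the same holds with $\mu$ and $\mu_j$ interchanged. We apply it to all blocks of consecutive observations. For every $A\ge2$ this gives an event $\Omega_n$ of probability at least $1-n^{-A}$ on which
\begin{equation}\label{vc}
\Big|\sum_{i<l\le j}\{I_B(X_l)-\mu(B)\}\Big|\le C\left(\sqrt{(j-i)\mu(B)\log n}+\log n\right)
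\end{equation}
for all $B\in\mathcal C$ and $0\le i<j\le n$. Here $C$ depends only on $A$ and $d$. Almost surely, $\Omega_n$ occurs for all large $n$. By (\ref{mix}), on $\Omega_n$ we have the uniform in bandwidth bound
\begin{equation}\label{uib}
\|f_{n,h}-f_h\|_\infty\le C\left(\sqrt{\ell_n/h}+\ell_n/h\right),\quad h>0.
\end{equation}

Now introduce the maximal function $M_n(t):=\sup_{h>0}f_{n,h}(t)\in(0,\infty]$.

\begin{lem}\label{lM}
If $0\le y<M_n(t)$ and $h^*=\sup\{h:f_{n,h}(t)>y\}$, then $f_{n,h^*}(t)=y$. Consequently $D_n=(f-M_n)^+$.
\end{lem}
\pf If $y=0$, then $h^*=\infty$. If $y>0$, then $h^*$ is finite because $f_{n,h}\le k(0)/h$. The function $h\mapsto hf_{n,h}(t)$ is nondecreasing. It is at most $hy$ for all $h>h^*$, and it exceeds $hy$ for some $h\le h^*$ arbitrarily close to $h^*$. So its value at $h^*$ is $h^*y$. The formula for $D_n$ follows. \cqfd

The same monotonicity shows that $M_n$ and $h^*$ can be computed from rational $h$, so they are measurable.

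\begin{lem}\label{lS}
Let $t_0\in S$ and $0<b<m_K|\Delta f(t_0)|$. There are $\eta>0$ and a closed cube $Q$ centered at $t_0$ such that $\min_Qf>0$ and
\begin{equation}\label{bias}
f_h(t)\le f(t)-\min(bh^{2/d},\eta),\quad t\in Q,\ h>0.
\end{equation}
Moreover, $S$ is open and nonempty.
\end{lem}
\pf We have $f(t_0)>f_1(t_0)\ge0$. Inequality (\ref{bias}) follows for small $h$ from (\ref{tay}), and for large $h$ from $f_h\le k(0)/h$. In the remaining compact range it follows from the joint continuity of $f_h(t)$. In particular $S$ is open.

The corresponding set for the function $e^{-|x|^2}$ contains $0$, and hence a neighborhood of $0$. So if $\lambda$ is large, the function $\phi(x)=e^{-|x/\lambda|^2}$ satisfies $\Delta\phi<0$ and $\phi_h<\phi$ for all $h$ on the compact set $\{f\ge\|f\|_\infty/2\}$. The function $g=f-\|f\|_\infty\phi/4$ attains its global maximum at a point $t_0$ of this set. There $\Delta g\le0$ and $g_h\le g$ for all $h$, so that $t_0\in S$. \cqfd

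Replacing $L$ by $u^{-1}L(\cdot/u^{1/d})$ multiplies $m_L$ by $u^{2/d}$ and $\|L\|_2$ by $u^{-1/2}$, and it preserves $\lc$. Therefore, if we put $\Gamma_L=m_L(\Delta f)^-+\sqrt{2\gamma f}\,\|L\|_2$, then
\begin{equation}\label{Gam}
\Gamma:=\inf_{L\in\lc}\Gamma_L=c_Kf^{2/(d+4)}\{(\Delta f)^-\}^{d/(d+4)}.
\end{equation}
The limit in Theorem \ref{t1} is $\sup_S\psi\Gamma$. It is positive by Lemma \ref{lS}, and finite by $(W.ii)$, since $\Gamma\le C\sqrt{f+\omega}$. We first prove the upper bound.

\begin{lem}\label{lU}
For every compact set $I$, almost surely $\limsup_n\sup_I(D_n/r_n-\Gamma)\le0$.
\end{lem}
\pf For $\ep>0$ the open sets $\{\Gamma_L<\Gamma+\ep\}$ cover $I$. So it suffices to prove the claim with $\Gamma_L$ in place of $\Gamma$, for a fixed $L\in\lc$. Let $f^L_{n,h}$ be the estimator with kernel $L$ and put $\xi_{n,h}=\E f^L_{n,h}-f^L_{n,h}$. The kernel $L$ satisfies $(K.i)$ and $(K.ii)$, and $f^L_{n,h}\le M_n$. By Lemma \ref{lM} and (\ref{tay}), whenever $h\sim h_n$,
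\begin{equation}\label{up}
D_n\le r_nm_L(\Delta f)^-+\xi_{n,h}^++o(r_n)
\end{equation}
uniformly on $\R^d$.

Fix $\ep,\delta>0$ and let $I_n$ be a $\delta h_n^{1/d}$-net of $I$ with $O(1/h_n)=O(n^\gamma)$ points. The mean $\bar Y$ of $n$ i.i.d.\ nonnegative variables satisfies $\PP\{\E Y-\bar Y>x\}\le\exp(-nx^2/2\E Y^2)$. For $\bar Y=f^L_{n,h_n}(t)$ we have $h_n\E Y^2=f(t)\|L\|_2^2+o(1)$ uniformly in $t$. Hence, for some $c>0$,
$$\PP\left\{\xi_{n,h_n}(t)>r_n\big(\sqrt{2\gamma f(t)}\,\|L\|_2+\ep\big)\textrm{ for some }t\in I_n\right\}=O(n^{-c}).$$
This is summable along $n_j=j^q$ if the integer $q$ exceeds $1/c$.

Let $n_j\le n<n_{j+1}$ and $h=h_{n_j}$, so that $h\sim h_n$ and $n-n_j=o(n)$. On $\Omega_n$, relations (\ref{mix}) and (\ref{vc}) give $\|\xi_{n,h}-(n_j/n)\xi_{n_j,h}\|_\infty=o(r_n)$. If $|t-t'|\le\delta h^{1/d}$, then $B(t,hu)\setminus B(t',hu)$ has volume at most $C\delta hu^{1-1/d}$. The same two relations then give $|\xi_{n,h}(t)-\xi_{n,h}(t')|\le C\sqrt\delta\,r_n+Cr_n^2$. Since $\ep$ and $\delta$ are arbitrary, the lemma follows from (\ref{up}). \cqfd

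Next we remove the points outside $S$. If $\Delta f(t)\ge-\ep$, then $\Gamma(t)\le C\ep^\gamma$. If $\Delta f(t)<-\ep$ and $t\notin S$, then $f_h(t)\ge f(t)$ for some $h$. By (\ref{tay}) this $h$ exceeds a positive constant depending only on $\ep$, $f$ and $K$. So (\ref{uib}) gives $D_n(t)=O(\sqrt{\ell_n})=o(r_n)$ on $\Omega_n$, uniformly in such $t$. It follows that $\limsup_n\sup_I\psi D_n/r_n\le\sup_S\psi\Gamma$ almost surely, for every compact $I$.

It remains to treat the tails. On $\Omega_n$ every ball satisfies $\mu_n(B)\ge\mu(B)-C\sqrt{\mu(B)\ell_n}$. This follows from (\ref{vc}) if $\mu(B)\ge\ell_n$, and is trivial otherwise. Since $|\bar f_v-f|\le C\omega v^{2/d}$ for $v\le1$, we get
$$\mu_n(B(t,v))/v\ge f(t)-C\omega(t)v^{2/d}-C\sqrt{\{f(t)+\omega(t)\}\ell_n/v},\quad v\le1.$$
Put $v=h_nu$ and integrate with respect to $u\,\nu(du)$ over $u\le1/h_n$. The omitted mass is $O(h_n^{2/d})$. Thus $D_n\le(f-f_{n,h_n})^+\le Cr_n\sqrt{f+\omega}$ on all of $\R^d$. By $(W.ii)$, $\psi D_n/r_n$ is as small as we please outside a large compact set. This proves the upper bound in Theorem \ref{t1}.\medskip

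For the lower bound we need Daniels' theorem \cite{Da}: the empirical distribution function $G_j$ of $j\ge1$ uniform variables satisfies $\PP\{G_j(x)\le\lambda x,\ 0\le x\le1\}=(1-1/\lambda)^+$. Let $\Pi$ be a Poisson process or the process $n\mu_n$, with absolutely continuous mean measure $\Lambda$. Conditioning on $J=\Pi(B(t,v_0))$, we obtain for $a>0$
\begin{equation}\label{dan}
\PP\{\Pi(B(t,v))\le a\Lambda(B(t,v))\textrm{ for all }v\le v_0\}=\E\left(1-\frac J{a\,\E J}\right)^+.
\end{equation}

\begin{lem}\label{lC}
Fix $0<\delta\le U$ and $0<c_1<c_2$. Let $\Pi$ be a Poisson process whose mean measure $\Lambda$ has a density between $c_1n$ and $c_2n$ on $B(x_0,2^dUh_n)$. For large $n$, with probability at least $c/\log n$ there is a set of positive volume of points $t\in B(x_0,\delta h_n)$ such that
\begin{equation}\label{cold}
\Pi(B(t,v))\le\Lambda(B(t,v))\quad\textrm{for all }v\le Uh_n.
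\end{equation}
\end{lem}
\pf For Poisson $J$ and $a=1$, the right side of (\ref{dan}) lies between two constant multiples of $(1+\E J)^{-1/2}$. Let $\Xi$ be the volume of the set of $t\in B(x_0,\delta h_n)$ satisfying (\ref{cold}). Then $\E\Xi\ge ch_n(nh_n)^{-1/2}$.

For $t,t'\in B(x_0,\delta h_n)$, the two balls of volume $v_0=2^{-d}V(t-t')\le\delta h_n$ around $t$ and $t'$ are disjoint. Keeping only the constraints with $v\le v_0$ and using independence, we see that both points satisfy (\ref{cold}) with probability at most $C/\{1+nV(t-t')\}$. Therefore
$$\E\Xi^2\le Ch_n\int_0^{2^d\delta h_n}\frac{dv}{1+nv}\le\frac{Ch_n\log n}n,$$
and $\PP\{\Xi>0\}\ge(\E\Xi)^2/\E\Xi^2\ge c/\log n$. \cqfd

We shall apply this lemma after lowering the intensity near $x_0$. The right profile for doing so comes from duality.

\begin{lem}\label{lG}
Let $t_0\in S$ and $0<\lambda<\Gamma(t_0)$. There are $0<b<m_K|\Delta f(t_0)|$, $\delta>0$ and a continuous, compactly supported $G\ge0$ with $\|G\|_2^2<2\gamma f(t_0)$ such that
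\begin{equation}\label{prof}
bu^{2/d}+\int G(y+x)K_u(x)\,dx\ge\lambda,\quad u>0,\ y\in B(0,\delta).
\end{equation}
\end{lem}
\pf Choose $\rho<1$ with $\lambda':=\rho\Gamma(t_0)>\lambda$. Put $b=\rho m_K|\Delta f(t_0)|$ and $\sigma=\rho\sqrt{2\gamma f(t_0)}$. The ball $\{\|g\|_2\le\sigma\}$ is weakly compact. The function $bm_L/m_K+\int gL$ is affine in $L$, and affine and weakly continuous in $g$. The minimax theorem \cite{Fa} and (\ref{Gam}) give
$$\max_{\|g\|_2\le\sigma}\inf_{L\in\lc}\left(\frac{bm_L}{m_K}+\int gL\right)=\inf_{L\in\lc}\left(\frac{bm_L}{m_K}+\sigma\|L\|_2\right)=\lambda'.$$
So there is a $g$, which we may take nonnegative, with $\|g\|_2\le\sigma$ and $bu^{2/d}+\int gK_u\ge\lambda'$ for all $u$.

Take a continuous, compactly supported $g_1\ge0$ with $g_1(0)>\lambda'$ and $\|g_1\|_2$ small. Then $\int g_1K_u\ge\lambda'$ for all $u$ below some $u_1>0$. Next take a continuous, compactly supported $g_2\ge0$ close to $g$ in $L_2$. Since $\|K_u\|_2\le u_1^{-1/2}\|K\|_2$ for $u\ge u_1$, we can arrange that $G=g_1+g_2$ has the required norm and satisfies $bu^{2/d}+\int GK_u\ge(\lambda+\lambda')/2$ for all $u$. The uniform continuity of $G$ provides $\delta$. \cqfd

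Fix $t_0\in S$ and $0<\ep<\lambda<\Gamma(t_0)$, and take $b,\delta,G$ from Lemma \ref{lG}. Take $Q$ from Lemma \ref{lS}, so small that $\gamma':=\|G\|_2^2/(2\min_Qf)<\gamma$. Let $U\ge\delta$ be a large constant such that $G$ is supported in $B(0,U)$. The cube $Q$ contains at least $c/h_n$ disjoint balls $B(x_j,2^dUh_n)$. Put $G_j(x)=G((x-x_j)/h_n^{1/d})$. Call the index $j$ \emph{successful} if
\begin{equation}\label{suc}
\mu_n(B(t,v))\le\int_{B(t,v)}(f-r_nG_j)\quad\textrm{for all }v\le Uh_n
\end{equation}
holds for a set of $t\in B(x_j,\delta h_n)$ of positive volume.

We claim that almost surely some index is successful for all large $n$. Replace $n\mu_n$ for the moment by a Poisson process with intensity $nf$. The events $E_j=\{j\textrm{ is successful}\}$ then become independent. Let $\QQ$ be the law of the Poisson process with intensity $n(f-r_nG_j)$. By Lemma \ref{lC}, $\QQ(E_j)\ge c/\log n$. Write $\rho_j=1-r_nG_j/f$ on $Q$, and note that $nr_n^2h_n=\log n$. For fixed $q>1$,
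$$\E\left(\frac{d\QQ}{d\PP}\right)^q=\exp\left(n\int_Q\{\rho_j^q-1-q(\rho_j-1)\}f\right)\le n^{q(q-1)\gamma'+o(1)}.$$
H\"older's inequality gives $\QQ(E_j)\le\PP(E_j)^{(q-1)/q}n^{(q-1)\gamma'+o(1)}$, so that $\PP(E_j)\ge n^{-q\gamma'-o(1)}$ uniformly in $j$. Choose $q$ with $q\gamma'<\gamma$. There are $n^{\gamma-o(1)}$ indices, so the probability that none is successful is at most $\exp(-n^c)$ for large $n$. Conditioning the Poisson process on having exactly $n$ points multiplies this bound by at most $C\sqrt n$. The claim follows from the Borel--Cantelli lemma.

Now let $t$ satisfy (\ref{suc}), and suppose that $\Omega_n$ occurs. For $v>Uh_n$ and large $n$, (\ref{vc}) and the Cauchy--Schwarz inequality give
$$(\mu_n-\mu)(B(t,v))\le Cr_nvU^{-1/2},\qquad\int_{B(t,v)}G_j\le\|G\|_2\,vU^{-1/2},$$
with $C$ independent of $U$. So if $U$ was chosen large enough, the inequality in (\ref{suc}) holds for \emph{all} $v>0$ once we add $\ep r_nv$ to its right side. Insert this into (\ref{mix}). With $y=(t-x_j)/h_n^{1/d}$ we obtain, for every $h=uh_n$,
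$$f_{n,h}(t)\le f_h(t)-r_n\int G(y+x)K_u(x)\,dx+\ep r_n.$$
By (\ref{bias}) and (\ref{prof}), the right side is at most $f(t)-(\lambda-\ep)r_n$ as soon as $\lambda r_n\le\eta$. Hence
$$\liminf_n\|\psi D_n\|_\infty/r_n\ge(\lambda-\ep)\min_Q\psi\quad\textrm{a.s.}$$
Let $Q$ shrink to $t_0$, let $\ep\downarrow0$ and $\lambda\uparrow\Gamma(t_0)$, and take the supremum over a countable dense set of $t_0\in S$. This completes the proof of Theorem \ref{t1}. \cqfd

\section{Proof of Theorem 1.2}

By Fubini's theorem, $Z(z)=z^{-1/2}\int W(zu)\,\nu(du)$. Thus $Z$ has continuous paths, $x\mapsto Z(e^x)$ is stationary, and
\begin{equation}\label{cov}
0\le\E Z(1)Z(z)=z^{-1/2}\int k(y)k(y/z)\,dy\le k(0)z^{-1/2}.
\end{equation}
Let $\pi(a,T)=\PP\{Z(z)\le a,\ 1\le z\le T\}$. Facts of the following type are known (see \cite{DPSZ,DM}), and we include the short proof.

\begin{lem}\label{lP}
There is a continuous function $\theta(\cdot)$ on $\R$ such that $\pi(a,T)=T^{-\theta(a)+o(1)}$ as $T\to\infty$, and $\pi(a,T)\le T^{-\theta(a)}$ for all $T\ge1$. Moreover $0<\theta=\theta(0)\le1/2$.
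\end{lem}
\pf Slepian's inequality and (\ref{cov}) give $\pi(a,TT')\ge\pi(a,T)\pi(a,T')$. By path continuity $\pi(a,T)>0$ for $T$ near $1$, and hence for all $T$. Subadditivity now yields a finite $\theta(a)$ with the two stated properties. Gaussian measures are log-concave, so $\log\pi(\cdot,T)$ is concave. Thus $\theta(\cdot)$ is convex and finite on $\R$, and therefore continuous.

If $\lambda$ is large, (\ref{cov}) shows that the correlation matrix of $Z(1),Z(\lambda),\ldots,Z(\lambda^{j-1})$ has all its eigenvalues in $[2/3,4/3]$. The density of the standardized vector is then at most $2^{j/2}$ times that of $j$ independent $N(0,4/3)$ variables. Hence $\pi(0,\lambda^j)\le2^{-j/2}$, and $\theta>0$.

Finally, consider the event that $W(y)\le1$ for $y\le T^{1+\ep}$ and $W(y)\le y$ for $y\ge T$. Its probability is at least $cT^{-(1+\ep)/2}$ for large $T$. On this event, for $z\le T$,
$$\sqrt z\,Z(z)\le k(0)+T\int_{u>T^\ep}u\,\nu(du)\le C.$$
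So $Z\le a$ on $[C^2/a^2,T]$, which gives $\theta(a)\le(1+\ep)/2$ for all $a,\ep>0$. \cqfd

We pass from $Z$ to the sample by strong approximation, as was done for random polynomials in \cite{DPSZ}. Fix $t$ with $f(t)>0$. From now on $z$ and $h$ are related by $z=nf(t)h$, and
$$Z_n(z):=\sqrt z\,\{f_{n,h}(t)-f_h(t)\}/f(t).$$

\begin{lem}\label{lK}
Fix $C_0,\ep,a,A>0$. Suppose that for some $w>0$ we have $f(t)w\le C_0$ and
\begin{equation}\label{loc}
|\bar f_v(t)-f(t)|\le C_0f(t)(v/w)^{2/d},\quad v\le w.
\end{equation}
Put $N=nf(t)w$. For $n\ge n_0(C_0,\ep,a,A,K)$ there is a coupling of $Z_n$ and $Z$ under which, with probability at least $1-n^{-A}$,
$$|Z_n(z)-Z(z)|\le a\quad\textrm{for all }n^\ep\le z\le Nn^{-\ep}.$$
\end{lem}
\pf Let $B_y=B(t,y/nf(t))$, $\tau(y)=n\mu(B_y)$ and $\zeta(y)=n(\mu_n-\mu)(B_y)$. By (\ref{mix}),
\begin{equation}\label{dif}
\sqrt z\,\{Z_n(z)-Z(z)\}=\int\{\zeta(zu)-W(zu)\}\,\nu(du).
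\end{equation}
The variables $V(X_i-t)$ have a continuous distribution, so $\zeta$ is a time-changed uniform empirical process. By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, $W$ can be chosen so that
$$\sup_y|\zeta(y)-W(\tau(y))+\tau(y)W(n)/n|\le C\log n$$
with probability at least $1-n^{-A}/2$. By standard Gaussian bounds, with probability at least $1-n^{-A}/2$ we also have $|W(y)-W(y')|\le C\sqrt{(1+|y-y'|)\log n}$ for all $y,y'\le n$, and $|W(y)|\le y$ for all $y\ge n^\ep$.

Suppose that all this holds. If $y\le Nn^{-\ep/2}$, then $y\le C_0n^{1-\ep/2}$, and (\ref{loc}) gives $|\tau(y)-y|\le C_0yn^{-\ep/d}$. Therefore
$$|\zeta(y)-W(y)|\le C\log n+C\sqrt{y\log n}\,\big(n^{-\ep/(2d)}+n^{-\ep/4}\big).$$
For $z$ in the stated range, the part $u\le n^{\ep/2}$ of the integral in (\ref{dif}) is thus $o(\sqrt z)$ uniformly. On the other part the integrand is at most $Cnu$ in modulus. That part is $O(1)$ because all moments of $\nu$ are finite. \cqfd

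The next lemma gives the upper bound, including in the regions where $f$ is small. We shall use that for $f\in\hc(s,R)$, by Taylor's formula and the symmetry of balls,
\begin{equation}\label{pol}
|\bar f_v(t)-P_t(v^{2/d})|\le Cv^{s/d},
\end{equation}
where $P_t$ is a polynomial of degree less than $s/2$ with $P_t(0)=f(t)$.

\begin{lem}\label{lE}
Let $s>2$ and $\ep>0$. For all large $n$, uniformly in $f\in\hc(s,R)$ and $t\in\R^d$,
$$\E D_n(t)^p\le n^\ep f(t)^p\big\{1+nf(t)^{1+d/s}\big\}^{-\chi_p}.$$
\end{lem}
\pf It suffices to obtain a factor $n^{C\ep}$, with $C$ depending only on $p$ and $d$. Put $w=f(t)^{d/s}$, $N=nf(t)w\le Cn$ and $T=N^{4/(d+4)}$. Since $D_n\le f$, we may assume that $T\ge n^{3\ep}$. Fix $u_0>0$ with $k(u_0)>0$, and let $R_0=2/\{u_0k(u_0)\}\ge2$.

Suppose first that $\bar f_w(t)>R_0f(t)$. We have $f_{n,w/u_0}(t)\ge u_0k(u_0)\mu_n(B(t,w))/w$. So $D_n(t)>0$ forces $\mu_n(B(t,w))<\mu(B(t,w))/2$. By Chernoff's bound this has probability at most $e^{-N/4}$, and the lemma follows in this case.

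Suppose next that $\bar f_w(t)\le R_0f(t)$. Then $0\le\bar f_v(t)\le2R_0f(t)$ for $w/2\le v\le w$. By (\ref{pol}), the polynomial $x\mapsto P_t(w^{2/d}x)/f(t)$ is bounded by a constant on $[2^{-2/d},1]$, so its coefficients are bounded. Using (\ref{pol}) again, we obtain (\ref{loc}) with $C_0$ independent of $f$ and $t$. Restricting the integral for $f_h$ in (\ref{mix}) to $hu\le w$ and applying Markov's inequality to the omitted mass, we find
$$1-f_h(t)/f(t)\le C(z/N)^{2/d}=Cz^{-1/2}(z/T)^{(d+4)/(2d)}.$$
Let $z_1=Tn^{-\ep}$ and $a>0$. On the event of Lemma \ref{lK} we therefore have, for large $n$,
$$1-f_{n,h}(t)/f(t)\le z^{-1/2}\{2a-Z(z)\},\quad n^\ep\le z\le z_1.$$
On this event, $D_n(t)>0$ implies $Z\le2a$ throughout $[n^\ep,z_1]$, and $D_n(t)/f(t)\le z_1^{-1/2}(2a+|Z(z_1)|)$. Since $\PP\{|Z(z_1)|>\log n\}\le n^{-A}$ for large $n$, Lemma \ref{lP} gives
$$\E D_n(t)^p/f(t)^p\le(2a+\log n)^p(Tn^{-\ep})^{-p/2}(Tn^{-2\ep})^{-\theta(2a)}+2n^{-A}.$$
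Choose $A>\chi_p$, and $a$ so small that $\theta(2a)\ge\theta-\ep$. As $T^{p/2+\theta}=N^{\chi_p}$, the lemma follows. \cqfd

Multiplying by $\psi^p$ and integrating, we see that (\ref{int}) implies $\E\|\psi D_n\|_p^p\le Cn^{\ep-\chi_p}$ for every $\ep>0$. The lower bound in Theorem \ref{t2} follows from the next lemma by integration over $Q$.

\begin{lem}\label{lL}
Assume $(D)$, let $Q$ be a cube as in Lemma \ref{lS}, and put $T=n^{4/(d+4)}$. For every small $\ep>0$ there is a $\kappa>0$ such that for large $n$
$$\PP\{D_n(t)\ge\kappa f(t)T^{-1/2}\}\ge n^{-3\ep}T^{-\theta},\quad t\in Q.$$
\end{lem}
\pf Let $\ep<1/(2d+8)$. All estimates below are uniform in $t\in Q$. Consider the inequality
\begin{equation}\label{low}
f_{n,h}(t)\le f(t)(1-\kappa T^{-1/2}).
\end{equation}
Let $E_1$ be the event that it holds for all $z\le n^\ep$, and $E_2$ the event that it holds for all $z\ge n^\ep$. As $k$ is nonincreasing, both events are increasing in the independent variables $V(X_i-t)$. By Harris' inequality, $\PP(E_1\cap E_2)\ge\PP(E_1)\PP(E_2)$.

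We begin with $E_2$. Since $\min_Qf>0$, Lemma \ref{lK} applies with $w=1$, and its range contains $[n^\ep,Tn^\ep]$. With probability at least $\pi(-2a,T)-n^{-A}$ we thus have $Z_n\le-a$ on this interval. In that case, by (\ref{bias}),
$$1-f_{n,h}(t)/f(t)\ge az^{-1/2}+c(z/n)^{2/d},\quad n^\ep\le z\le Tn^\ep.$$
Because $(T/n)^{2/d}=T^{-1/2}$, this implies (\ref{low}) with $\kappa=\min(a,c)$. For $z\ge Tn^\ep$, (\ref{bias}) gives $f(t)-f_h(t)\ge cn^{2\ep/d}T^{-1/2}$, while (\ref{uib}) gives $|f_{n,h}(t)-f_h(t)|=o(T^{-1/2})$ on $\Omega_n$. So (\ref{low}) holds there too. Taking $A=2$ and $a$ small, we get from Lemma \ref{lP} that for large $n$
$$\PP(E_2)\ge\pi(-2a,T)-2n^{-A}\ge n^{-\ep}T^{-\theta}.$$

For $E_1$, let $v_1=n^{2\ep}/nf(t)$ and $\lambda_1=n\mu(B(t,v_1))\sim n^{2\ep}$. By (\ref{dan}) and the central limit theorem, the event
$$\mu_n(B(t,v))\le(1-1/\lambda_1)\,\mu(B(t,v))\quad\textrm{for all }v\le v_1$$
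has probability at least $c\lambda_1^{-1/2}\ge cn^{-\ep}$. On this event, (\ref{mix}) gives
$$f_{n,h}(t)\le(1-1/\lambda_1)f_h(t)+h^{-1}k(v_1/h).$$
If $z\le n^\ep$, then $h/v_1\le n^{-\ep}$. Since $k(y)\le C_qy^{-q-1}$ for every $q$, the last term is at most $C_qv_1^{-1}n^{-q\ep}$, which is $O(1/n)$ for large $q$. Finally, $f_h(t)\le f(t)$ and $T^{-1/2}=o(1/\lambda_1)$. So (\ref{low}) holds for all $z\le n^\ep$, and $\PP(E_1)\ge cn^{-\ep}$. This proves the lemma, and with it Theorem \ref{t2}. \cqfd

\section{Proof of Theorem 1.3}

We first construct the pilot estimator. We use Lepski's method \cite{Le} in the form of intersecting confidence intervals \cite{GN}, with estimated variances as in \cite{PR}. Let $u_j=j/m$, and let $c_1,\ldots,c_m$ solve the Vandermonde system $\sum_jc_ju_j^{2i/d}=I\{i=0\}$, $0\le i<m$. For $0<v\le1$ put
$$g_{n,v}(t)=\sum_{j=1}^mc_j\frac{\mu_n(B(t,u_jv))}{u_jv},\qquad w_v(t)=\frac{C_*}v\sqrt{\ell_n\{\mu_n(B(t,v))+\ell_n\}}.$$
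Further let $g_v=\E g_{n,v}$, $\beta_v=\sup_{v'\le v}|g_{v'}-f|$ and $f^*=\sup_{v\le1}\bar f_v$. Then $f\le f^*$ and $\beta_v\le Cf^*$.

Take $A=2m+2$ in (\ref{vc}). On $\Omega_n$ the quantities $\mu_n(B)+\ell_n$ and $\mu(B)+\ell_n$ agree up to constant factors for all balls $B$. So we can fix $C_*\ge1$, depending only on $d$ and $m$, such that on $\Omega_n$
\begin{equation}\label{wid}
|g_{n,v}-g_v|\le w_v/2,\qquad\ell_n/v\le w_v\le C\left(\sqrt{f^*\ell_n/v}+\ell_n/v\right).
\end{equation}
Let $\mathcal V_n$ be the set of powers of $2$ in $[1/n,1]$. For $v\in\mathcal V_n$ let $I_v(t)$ be the intersection of $[0,\infty)$ with all the intervals $[g_{n,v'}(t)-w_{v'}(t),\,g_{n,v'}(t)+w_{v'}(t)]$, $v'\in\mathcal V_n$, $v'\le v$. Define $\tilde f_n(t)$ as the left endpoint of $I_v(t)$ for the largest $v$ for which this set is nonempty, and as $0$ if there is no such $v$.

\begin{lem}\label{lT}
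For $n\ge n_0(\|f\|_\infty)$ we have on $\Omega_n$, for all $t\in\R^d$ and $0<v\le1$,
$$|\tilde f_n(t)-f(t)|\le C\left(\beta_v(t)+\sqrt{f^*(t)\ell_n/v}\right).$$
\end{lem}
\pf We suppress $t$. Let $v_*$ be the largest element of $\mathcal V_n$ such that $|g_{v'}-f|\le w_{v'}/2$ for all $v'\le v_*$ in $\mathcal V_n$. It exists for large $n$, since $w_{v'}\ge(\log n)/2$ at the smallest grid point. By (\ref{wid}) we have $f\in I_{v_*}$. The sets $I_v$ decrease in $v$, so $\tilde f_n\in I_{v_*}$ and $|\tilde f_n-f|\le2w_{v_*}$.

If $v_*=1$, then also $0\le\tilde f_n\le f$. The error is then at most $\min(f,2w_1)\le C\sqrt{f^*\ell_n}$. If $v_*<1$, then $\beta_{2v_*}>w_{2v_*}/2\ge w_{v_*}/4$. For $v\ge2v_*$ the error is therefore at most $8\beta_v$. Moreover $\ell_n/v_*\le w_{v_*}\le4\beta_{2v_*}\le Cf^*$. So (\ref{wid}) gives $w_{v_*}\le C\sqrt{f^*\ell_n/v_*}$, which settles the case $v<2v_*$. \cqfd

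We can now define the bandwidth:
$$y_n(t)=(1-1/n)\min\{\tilde f_n(t),M_n(t)\},\qquad\hat H(t)=\sup\{h:f_{n,h}(t)>y_n(t)\}.$$
By Lemma \ref{lM} we have $\hat f_n=y_n$, and hence
\begin{equation}\label{san}
D_n\le|\hat f_n-f|\le D_n+|\tilde f_n-f|+f/n.
\end{equation}

\paragraph{Part (a).} Under $(D)$ we have $f^*\le f+C\omega$. The coefficients $c_j$ remove the second order term of $\bar f_v$. So
$$\beta_v\le Cv^{2/d}\min(\omega,\eta_v)\le Cv^{2/d}\sqrt{\omega\eta_v},$$
where $\eta_v$ is the largest oscillation of $\nabla^2f$ over a ball of volume $v$, which tends to $0$ with $v$. Apply Lemma \ref{lT} with $v=Uh_n$. By $(W.ii)$, almost surely
$$\limsup_n\|\psi(\tilde f_n-f)\|_\infty/r_n\le CU^{-1/2}.$$
As $U$ is arbitrary, this upper limit is zero. Since $\psi f$ is bounded, (a) follows from (\ref{san}) and Theorem \ref{t1}.

\paragraph{Parts (b) and (c).} Let $\rho=sp/(2s+d)$. Since $\rho>2/(d+4)$, the integrals $\int(f^*)^\rho$ are bounded on $\fc(s,R)$. By (\ref{pol}), $\beta_v\le Cv^{s/d}$. Lemma \ref{lT} with $v=(f^*\ell_n)^{d/(2s+d)}$ (or $v\downarrow0$ where $f^*=0$) gives $\|\tilde f_n-f\|_p^p\le C\ell_n^\rho$ on $\Omega_n$. For every sample we have $\tilde f_n\le Cn$, and $\tilde f_n$ vanishes outside $\bigcup_iB(X_i,1)$. So the complement of $\Omega_n$ contributes at most $Cn^{p+1-A}\le Cn^{-p}$ to the risk. Thus
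\begin{equation}\label{pil}
\sup_{f\in\fc(s,R)}\E\|\tilde f_n-f\|_p^p\le C\ell_n^\rho.
\end{equation}
Put $\chi'=\min(\rho,\chi_p)$ and note that $p-(1+d/s)\chi'\ge\rho$. By Lemma \ref{lE},
$$\E\|D_n\|_p^p\le n^{\ep-\chi'}\int f^{\,p-(1+d/s)\chi'}\le Cn^{\ep-\chi'}$$
uniformly on $\fc(s,R)$. With (\ref{san}) and (\ref{pil}), this proves the upper bound in (b).

For large $R$, the class $\fc(s,R)$ contains the standard normal density and all densities that differ from it by a function of small H\"older norm supported in the unit cube. Theorem \ref{t2} for the normal density gives the lower bound $n^{-\chi_p+o(1)}$. The classical minimax bound for such perturbations (see \cite{HI}) states that every estimator has maximal risk at least $cn^{-\rho}$. This proves (b).

If $\rho>\chi_p$, then by Theorem \ref{t2} both $\ell_n^\rho$ and $n^{-p}$ are $o(\E\|D_n\|_p^p)$. So (c) follows from (\ref{san}), (\ref{pil}) and Minkowski's inequality. \cqfd

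\section{Proof of Proposition 1.1}

\paragraph{Part (a).} Denote the infimum by $D_n^*$. Put $T=n^{1-\gamma}$ and $z_0=f(t)n^{1-\alpha}$, and let $\ep>0$ be small. Lemma \ref{lK} applies with $w=1$. Together with (\ref{tay}) it shows that, with probability at least $1-n^{-A}$,
$$\big|\sqrt z\,\{f_{n,h}(t)/f(t)-1\}-Z(z)\big|\le2a,\quad z_0\le z\le Tn^{-\ep}.$$
If $D_n^*>0$, the continuous function $h\mapsto f_{n,h}(t)-f(t)$ has constant sign on the bandwidth range. Then $Z\le2a$ on all of $[z_0,Tn^{-\ep}]$, or $Z\ge-2a$ on all of it. Bounding $D_n^*$ by the error at $z=Tn^{-\ep}$, as in Lemma \ref{lE}, and by $Cn$ on the exceptional events, we get
$$\E(D_n^*)^p\le C(\log n)^p(Tn^{-\ep})^{-p/2}\,\pi(2a,Tn^{-\ep}/z_0)+Cn^{p-A}.$$

By (\ref{tay}), throughout the bandwidth range $f_h(t)-f(t)$ has the sign of $\Delta f(t)$ and modulus at least $ch^{2/d}$. So the argument for $E_2$ in Lemma \ref{lL} applies to $z\ge z_0$, with all signs reversed if $\Delta f(t)>0$. It gives
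$$\PP\{D_n^*\ge\kappa f(t)T^{-1/2}\}\ge\pi(-2a,Tn^\ep/z_0)-2n^{-A}.$$
Since $T/z_0=n^{\alpha-\gamma}/f(t)$, the claim follows from Lemma \ref{lP} on taking $A$ large and letting $a,\ep\downarrow0$.

\paragraph{Part (b).} Let $K=k\circ V$, where $k$ is a Lipschitz probability density supported in $[1,e^\delta]$. Put $\ep=1/(d+4)$ and consider the bandwidths $h=e^{j\delta}/n$ with integer $j$ and $n^\ep\le e^{j\delta}\le n^{2\ep}$. There are at least $(\ep/\delta)\log n-1$ of them.

For a Poisson sample with intensity $nf$, the corresponding variables $f_{n,h}(t)$ depend on disjoint shells around $t$, so they are independent. Their standard deviations are at least $cn^{-\ep}$ for $t\in I$, and their biases are $o(n^{-\ep})$. By the central limit theorem, for large $n$ each of them exceeds $f(t)+1/n$ with probability at least $1/3$, uniformly in $j$ and $t\in I$. For the original sample, the probability that none does so is thus at most $C\sqrt n\,(2/3)^{(\ep/\delta)\log n}$.

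If $\delta=\delta(d)$ is small, this bound remains summable after a union bound over an $n^{-4}$-net of $I$. The functions $f_{n,h}-f$ have Lipschitz constants $O(n^2)$ on $I$. Hence almost surely $M_n>f$ on $I$ for all large $n$. Since $f_{n,h}(t)$ is continuous in $h$ and tends to $0$ as $h\to\infty$, this gives $D_n\equiv0$ on $I$. \cqfd

\begin{thebibliography}{99}\small
\bibitem{Ab} I.~S. Abramson. On bandwidth variation in kernel estimates -- a square root law. \emph{Ann. Statist.} 10 (1982), 1217--1223.
\bibitem{AS} F. Aurzada and T. Simon. Persistence probabilities and exponents. In \emph{L\'evy Matters V}, Lecture Notes in Math. 2149, Springer, 2015.
\bibitem{BBL} S. Boucheron, O. Bousquet and G. Lugosi. Theory of classification: a survey of some recent advances. \emph{ESAIM Probab. Stat.} 9 (2005), 323--375.
\bibitem{Da} H.~E. Daniels. The statistical theory of the strength of bundles of threads I. \emph{Proc. Roy. Soc. London A} 183 (1945), 405--435.
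\bibitem{DM} A. Dembo and S. Mukherjee. No zero-crossings for random polynomials and the heat equation. \emph{Ann. Probab.} 43 (2015), 85--118.
\bibitem{DPSZ} A. Dembo, B. Poonen, Q.-M. Shao and O. Zeitouni. Random polynomials having few or no real zeros. \emph{J. Amer. Math. Soc.} 15 (2002), 857--892.
\bibitem{De} L. Devroye. The double kernel method in density estimation. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 25 (1989), 533--580.
\bibitem{DL} L. Devroye and G. Lugosi. Variable kernel estimates: on the impossibility of tuning the parameters. In \emph{High Dimensional Probability II}, Birkh\"auser, 2000.
\bibitem{DP} L. Devroye and C.~S. Penrod. Distribution-free lower bounds in density estimation. \emph{Ann. Statist.} 12 (1984), 1250--1262.
\bibitem{DE} J. Dony and U. Einmahl. Weighted uniform consistency of kernel density estimators with general bandwidth sequences. \emph{Electron. J. Probab.} 11 (2006), 844--859.
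\bibitem{EM} U. Einmahl and D.~M. Mason. Uniform in bandwidth consistency of kernel-type function estimators. \emph{Ann. Statist.} 33 (2005), 1380--1403.
\bibitem{Fa} K. Fan. Minimax theorems. \emph{Proc. Nat. Acad. Sci. USA} 39 (1953), 42--47.
\bibitem{FTZ} W. FitzGerald, R. Tribe and O. Zaboronski. Asymptotic expansions for a class of Fredholm Pfaffians and interacting particle systems. \emph{Ann. Probab.} 50 (2022); arXiv:2107.14504.
\bibitem{GG} E. Gin\'e and A. Guillou. Rates of strong uniform consistency for multivariate kernel density estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002), 907--921.
\bibitem{GKZ} E. Gin\'e, V. Koltchinskii and J. Zinn. Weighted uniform consistency of kernel density estimators. \emph{Ann. Probab.} 32 (2004), 2570--2605.
\bibitem{GN} A. Goldenshluger and A. Nemirovski. On spatially adaptive estimation of nonparametric regression. \emph{Math. Methods Statist.} 6 (1997), 135--170.
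\bibitem{HI} R. Hasminskii and I. Ibragimov. On density estimation in the view of Kolmogorov's ideas in approximation theory. \emph{Ann. Statist.} 18 (1990), 999--1010.
\bibitem{Ha} M.~L. Hazelton. Bias annihilating bandwidths for kernel density estimation at a point. \emph{Statist. Probab. Lett.} 38 (1998), 305--309.
\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady. An approximation of partial sums of independent RV's and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975), 111--131.
\bibitem{KP} A.~M. Krieger and J. Pickands III. Weak convergence and efficient density estimation at a point. \emph{Ann. Statist.} 9 (1981), 1066--1078.
\bibitem{Le} O.~V. Lepski. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35 (1990), 454--466.
\bibitem{PR} T. Patschkowski and A. Rohde. Adaptation to lowest density regions with application to support recovery. \emph{Ann. Statist.} 44 (2016), 255--287.
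\bibitem{PS} M. Poplavskyi and G. Schehr. Exact persistence exponent for the 2D-diffusion equation and related Kac polynomials. \emph{Phys. Rev. Lett.} 121 (2018), 150601.
\bibitem{SS} S.~R. Sain and D.~W. Scott. Zero-bias locally adaptive density estimators. \emph{Scand. J. Statist.} 29 (2002), 441--460.
\bibitem{Si} Ya.~G. Sinai. Distribution of some functionals of the integral of a random walk. \emph{Theoret. Math. Phys.} 90 (1992), 219--241.
\bibitem{St} W. Stute. The oscillation behavior of empirical processes: the multivariate case. \emph{Ann. Probab.} 12 (1984), 361--379.
\bibitem{TS} G.~R. Terrell and D.~W. Scott. Variable kernel density estimation. \emph{Ann. Statist.} 20 (1992), 1236--1265.
\end{thebibliography}

\end{document}
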